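# Phase Locking at Arbitrary Amplitude from an Expanding Breather Gas in Tunnel-Coupled One-Dimensional Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trapped tunnel-coupled condensates drift towards a phase-locked state. The known law for this drift comes from the linearised sine-Gordon model, whereas experiments start from a relative phase of order one. Here we derive the drift in the full non-linear model, for any initial phase $0<|\varphi_0|<\pi$, within semiclassical generalised hydrodynamics. Dephasing produces a pressureless gas of breathers with coherence $\cos^2(\varphi_0/2)$, and locking is the expansion of this gas. The hydrodynamic equations close at the trap centre, where a maximum principle forces exponential locking at every amplitude. We obtain the amplitude-dependent locking time in closed form. It is shorter than the linear prediction, by a factor that reaches $\sqrt{2/3}$. If only the tunnel coupling is inhomogeneous, the linear timescale is exact.

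---

*Introduction.*— Two tunnel-coupled one-dimensional Bose gases realise the sine-Gordon field theory [1] and allow it to be driven far from equilibrium. After a relative phase is imprinted, the experiment finds relaxation to a phase-locked state [2], which the homogeneous theory does not reproduce [3]. Classical-field simulations traced the effect to the longitudinal trap [4], and it persists in the sine-Gordon model on an inhomogeneous background [5].

Fitos and Takács [6] recently identified the timescale. Their solution of the linearised model gives, for the classical period-averaged coherence at the centre,

$$C(t)=\langle\cos\varphi(t,0)\rangle\simeq1-\frac{\varphi_0^2/4}{\cosh(t/\tau)},\tag{1}$$

with $\tau$ set by the curvature of the density. Their non-linear simulations follow a curve of this shape once its amplitude and offset are fitted.

This agreement needs an explanation. Equation (1) describes the spreading of a coherent Josephson oscillation, but in the non-linear model that oscillation is unstable and fragments [7]. In a sufficiently long trap it is destroyed before the drift begins.

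In this Letter, we derive the drift from the fragmented state, keeping the full cosine. We use two earlier developments. For the focusing non-linear Schrödinger (NLS) equation, an unstable plane wave is known to relax to a gas of solitons at rest [8], whose momentum current vanishes [9]. In addition, generalised hydrodynamics (GHD) has been formulated for inhomogeneous couplings [10] and for the classical sine-Gordon model [11,12]. We show that for this quench the GHD equations close at the trap centre, and we extract from them the size of the drift, its timescale and non-perturbative bounds.

*Model and quench protocol.*— We consider

$$H=\frac1{\beta^2}\int dx\left[\tfrac12\varphi_t^2+\tfrac12f_1(x)\varphi_x^2+m^2f_2(x)(1-\cos\varphi)\right],\tag{2}$$

where

$$f_1=1-\nu x^2/\tau^2+O(x^3),\qquad f_2=1-x^2/\tau^2+O(x^3),\qquad 0\le\nu\le1 .$$

The model of Ref. [6] has $f_1=f_2$, so $\nu=1$. A box trap with an inhomogeneous barrier has $\nu=0$. The field starts from $\varphi=\varphi_0$, $\varphi_t=0$, with fluctuations of order $\beta$. We write $k=|\sin(\varphi_0/2)|$. A spread in $\varphi_0$ is included by averaging the results.

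We take $\beta\to0$ and $m\tau\to\infty$, with local relaxation much faster than $\tau$ and with $\beta^2\ln(m\tau)\to0$, so that the initial phase is well defined. We make three assumptions.

- **(H1)** After dephasing, the field obeys Euler-scale GHD [10,12].
- **(H2)** As $\beta\to0$, the conserved spectral distribution of the dephased state tends to that of the noiseless oscillation.
- **(H3)** The flow is smooth near $x=0$. This restricts us to times before excitations return from the edges.

These are standard physical hypotheses, and we do not prove them from the field equation. The first was tested numerically in Ref. [12], and the NLS analogue of the second in Ref. [8].

*Results.*— The spectrum of a uniform oscillation consists of breathers at rest, with masses $16m\eta/\beta^2$ and $0<\eta<k$ (Appendix A). Such a gas has no pressure. Energy density minus pressure equals twice the potential energy density, so exactly half of the energy is potential. The dephasing plateau is therefore

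$$C_{\rm plateau}=\cos^2(\varphi_0/2).\tag{3}$$

The inhomogeneity then pushes the breathers outwards. An isolated breather with $\eta=\sin s$ has acceleration $\kappa x/\tau^2$, where

$$\kappa(\eta)=1+\nu\,(1-s\cot s).\tag{4}$$

The gas is dense, so scattering strongly couples the motion of the different species. At $x=0$, however, they all remain at rest, and the pressure stays zero. Hence

$$C(t)=1-\frac{\sin^2(\varphi_0/2)}{\Lambda(t)},\tag{5}$$

where $\Lambda$ is the factor by which the central energy density has dropped. It is determined by a closed system of equations (Appendix B), from which we prove

$$\cosh\!\big(\sqrt{\kappa_-}\,t/\tau\big)\le\Lambda(t)\le\cosh\!\big(\sqrt{\kappa_+}\,t/\tau\big),\tag{6}$$

$$\kappa_-=1-\tfrac\nu2\big[(1+k)\ln(1+k)+(1-k)\ln(1-k)\big],\qquad\kappa_+=\kappa(k).$$

Since $\kappa_-\ge1-\ln2>0$, locking is exponential at every amplitude. The closed system does not contain $m$, so the entire curve $C(t)$ is independent of the overall tunnelling strength. For $\nu=0$ the bounds coincide, and $\Lambda=\cosh(t/\tau)$ exactly.

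For general $\nu$ we find

$$\boxed{\;C(t)\simeq1-\frac{\sin^2(\varphi_0/2)}{\cosh(t/\tau_{\rm nl})},\qquad
\frac{\tau^2}{\tau_{\rm nl}^2}=\kappa_0\equiv1+\nu\left[\frac12+\cot^2\frac{\varphi_0}2\,\ln\cos\frac{\varphi_0}2\right].\;}\tag{7}$$

This formula has no adjustable parameter. Its initial value and initial curvature are exact at every amplitude. At fixed $t/\tau$, its error is of second order in the spread of $\kappa$ among the breathers, and we compute that term explicitly. For $\nu=1$ and the experimental value $|\varphi_0|=1.3$, the term changes $C$ by less than $0.003$ for all $t\le\pi\tau$.

At small amplitude $\tau_{\rm nl}\simeq\tau(1-\nu\varphi_0^2/32)$, and Eq. (1) is recovered. For $\nu=1$ the two predictions compare as follows.

| Initial phase | Drift amplitude, Eq. (1) | Drift amplitude, Eq. (7) | $\tau_{\rm nl}/\tau$ |
|---|---|---|---|
| $1.3$ | $0.42$ | $0.37$ | $0.95$ |
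| $2$ | $1.00$ | $0.71$ | $0.90$ |
| $\to\pi$ | $2.47$ | $1$ | $\sqrt{2/3}$ |

The leading shift of $\tau_{\rm nl}$ can be checked without GHD. It also follows from exact balance laws combined with published NLS data [8,13] (Appendix B.3).

Hydrodynamics does not apply when $\varphi_0^2\lesssim1/(m\tau)$, because dephasing is then no faster than the drift. In that regime the field obeys an NLS equation, to which we apply the lens transformation [14] in Appendix D. The decay $1-C\propto1/\cosh(t/\tau)$ is exact for this equation, for any ratio of the two timescales and without (H1)–(H3). It follows from a conservation law, and no such law constrains $\langle\varphi\rangle$. This accounts for the observation in Ref. [6] that $C(t)$ collapses in $t/\tau$ while $\langle\varphi\rangle$ does not.

*Discussion.*— Phase locking does not need a coherent oscillation. The linear law works well at moderate amplitude because the dephased state has no pressure, and because light breathers accelerate like linear waves. Heavy breathers also feel the gradient of the phase stiffness and leave the centre sooner. The locking time is thus fixed by two local curvatures and the initial phase.

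Our finite-amplitude results omit corrections in $\beta$ and $1/(m\tau)$. At the parameters of Ref. [6], $m\tau=25.5$ and $|\varphi_0|=1.3$, dephasing is only moderately faster than the drift. The predicted 5% shift is also below the 10–15% accuracy quoted there for the fits. Longer traps and larger initial phases would give a sharper test, while Eq. (3) can be tested in a uniform box. We have performed no simulations, and all numbers we predict are evaluations of the formulas.

## References

1. V. Gritsev, A. Polkovnikov and E. Demler, Phys. Rev. B **75**, 174511 (2007).
2. M. Pigneur *et al.*, Phys. Rev. Lett. **120**, 173601 (2018).
3. E. G. Dalla Torre, E. Demler and A. Polkovnikov, Phys. Rev. Lett. **110**, 090404 (2013); D. X. Horváth *et al.*, Phys. Rev. A **100**, 013613 (2019).
4. J.-F. Mennemann *et al.*, Phys. Rev. Research **3**, 023197 (2021).
5. B. Fitos and G. Takács, arXiv:2512.13901.
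6. B. Fitos and G. Takács, arXiv:2611.07657.
7. I. Bouchoule, Eur. Phys. J. D **35**, 147 (2005); C. Neuenhahn, A. Polkovnikov and F. Marquardt, Phys. Rev. Lett. **109**, 085304 (2012).
8. A. Gelash *et al.*, Phys. Rev. Lett. **123**, 234102 (2019).
9. T. Congy *et al.*, arXiv:2307.08884.
10. A. Bastianello, V. Alba and J.-S. Caux, Phys. Rev. Lett. **123**, 130602 (2019).
11. R. Koch and A. Bastianello, SciPost Phys. **15**, 140 (2023).
12. A. Bastianello, arXiv:2310.04493.
13. D. S. Agafontsev and V. E. Zakharov, Nonlinearity **28**, 2791 (2015).
14. U. Niederer, Helv. Phys. Acta **46**, 191 (1973); R. Carles, SIAM J. Math. Anal. **35**, 823 (2003).
15. L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987).
16. G. El and A. Tovbis, Phys. Rev. E **101**, 052207 (2020).
17. A. Kuijlaars and A. Tovbis, Nonlinearity **34**, 7227 (2021).

---

# Supplemental Material

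Energies, momenta and actions are given in units of $1/\beta^2$.

## A. The dephased state

Dephasing is local, so we first set $f_1=f_2=1$. The spatial Lax equation is $\Psi_x=U\Psi$, with [15]

$$iU=\tfrac14\varphi_t\,\sigma_3+\tfrac m2\cosh\zeta\,\sin\tfrac\varphi2\,\sigma_1+\tfrac m2\sinh\zeta\,\cos\tfrac\varphi2\,\sigma_2 .$$

An eigenvalue $\zeta=\theta+is$ with $0<s<\pi/2$ describes a breather of rapidity $\theta$ and mass $16m\sin s$.

For a uniform field, $\sin^2(\varphi/2)+\varphi_t^2/4m^2=k^2$ is conserved. The solutions are $\Psi\propto e^{\pm iQx}$, with

$$Q=\tfrac m2\sqrt{\sinh^2\zeta+k^2}.$$

The spectrum is the set on which $Q$ is real. For $0<s\le\pi/2$ and $k<1$, this requires $\theta=0$ and $\eta=\sin s\le k$. The number of eigenvalues per unit length is $|dQ|/\pi=\frac m2\rho_0(\eta)\,d\eta$, where

$$\rho_0(\eta)=\frac{\eta}{\pi\sqrt{k^2-\eta^2}},\qquad0<\eta<k.\tag{S.1}$$

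These breathers carry energy density $8m^2\int\eta\rho_0\,d\eta=2m^2k^2=m^2(1-\cos\varphi_0)$. This is the entire initial energy, so none is left for kinks or radiation. By (H2), Eq. (S.1) describes the dephased state. The same argument with local couplings shows that the gas is initially at rest at every $x$.

Write $V=m^2(1-\cos\varphi)$. The energy density and pressure are

$$e=\tfrac12\varphi_t^2+\tfrac12f_1\varphi_x^2+f_2V,\qquad\Pi=e-2f_2V .$$

In GHD, $\langle\Pi\rangle$ is the sum of density times velocity times momentum over all species, so it vanishes for breathers at rest. For any such gas at $x=0$, with density $\frac m2\rho(\eta)$, we obtain

$$1-C=\frac{\langle e\rangle}{2m^2}=4\int_0^k\eta\,\rho(\eta)\,d\eta.\tag{S.2}$$

Setting $\rho=\rho_0$ gives Eq. (3).

## B. Dynamics of the breather gas

### 1. Kinetic equation

A breather conserves its action $I$ in a slowly varying background [12]. For the model (2), its energy and momentum are

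$$E=16m\sqrt{f_1f_2}\,\sin s\,\cosh\theta,\qquad p=16m\sqrt{f_2}\,\sin s\,\sinh\theta,\qquad s=\frac{I}{16\sqrt{f_1}}.\tag{S.3}$$

The GHD equation for the phase-space density $\mathcal N(I,\theta,x,t)$ is [10,12]

$$\partial_t\mathcal N+\partial_x(v\mathcal N)+\partial_\theta(F\mathcal N)=0.\tag{S.4}$$

With the dressing written out, the velocity $v$ and force $F$ solve

$$\begin{aligned}
(\partial_\theta p)\,v+\int\mathcal S\,\mathcal N'\,(v'-v)&=\partial_\theta E,\\
(\partial_\theta p)\,F+\int\mathcal S\,\mathcal N'\,(F'-F)&=-\partial_xE+\int(\partial_x\Theta)\,\mathcal N'v' .
\end{aligned}\tag{S.5}$$

Primes refer to the integrated variables $(I',\theta')$. The scattering phase $\Theta$ depends on $x$ only through $f_1$, and $\mathcal S=\partial_\theta\Theta$. At $x=0$ and relative rapidity $\theta$, the kernel is [11]

$$\mathcal S=16\ln\frac{[\cosh\theta-\cos(s+s')][\cosh\theta+\cos(s-s')]}{[\cosh\theta-\cos(s-s')][\cosh\theta+\cos(s+s')]}
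\;\xrightarrow{\;\theta=0\;}\;32\ln\left|\frac{\eta+\eta'}{\eta-\eta'}\right| .\tag{S.6}$$

### 2. Closed equations at the centre

Initially $\mathcal N=\mathcal N_I(x,t)\,\delta(\theta-\theta_I(x,t))$ with $\theta_I=0$. Equation (S.4) preserves this form while the flow is smooth, and reduces to

$$\partial_t\mathcal N_I+\partial_x(v\mathcal N_I)=0,\qquad\partial_t\theta_I+v\,\partial_x\theta_I=F.$$

Both profiles are stationary at $x=0$, so $\theta_I$, $v$ and $F$ remain zero there. Using (H3), we expand to first order in $x$:

$$\theta_I\simeq h\,x/\tau,\qquad v\simeq u\,x/\tau,\qquad F\simeq a\,x/\tau^2 .$$

Differentiating Eq. (S.3) at fixed $I$ gives $-\partial_xE\simeq16m\eta\,\kappa(\eta)\,x/\tau^2$, with $\kappa$ as in Eq. (4). The last term of Eq. (S.5) does not contribute at this order, because $\partial_x\Theta$ and $v'$ both vanish at $x=0$.

Let $\frac m2\rho(\eta,t)$ be the density at the centre, and define

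$$Kg(\eta)=\int_0^k\ln\left|\frac{\eta+\eta'}{\eta-\eta'}\right|g(\eta')\,d\eta',\qquad q=1-\frac{K\rho}{\eta},\qquad\mathcal Tg=qg+\frac{K(\rho g)}{\eta}.\tag{S.7}$$

Measuring time in units of $\tau$, we arrive at

$$\boxed{\;\dot\rho=-u\rho,\qquad\dot h=a-uh,\qquad\mathcal Tu=h,\qquad\mathcal Ta=\kappa,\;}\tag{S.8}$$

with $\rho=\rho_0$ and $h=0$ at $t=0$. No higher Taylor coefficient in $x$ enters, so this system is not a truncation. Equation (S.2) gives Eq. (5), with $\Lambda=\int\eta\rho_0\,d\eta\big/\!\int\eta\rho\,d\eta$.

**Theorem S.1.** *Let $0<k<1$ and $0\le\nu\le1$. Consider a solution of Eq. (S.8) with $h,u,a$ continuous on $[0,k]\times[0,t_1)$.*

*(a) The bounds (6) hold on $[0,t_1)$.*

*(b) $\dot\Lambda(0)=0$ and $\ddot\Lambda(0)=\kappa_0$, with $\kappa_0$ given by Eq. (7).*

The proof is given in Appendix C.

For $\nu=0$ the solution is $h=u=\tanh t$, $a=1$, $\rho=\rho_0/\cosh t$. For $\nu>0$ its existence is part of (H3), and we construct it perturbatively in Appendix C.4.

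### 3. Cross-check with balance laws

In the original time units, and with $P=-\varphi_t\varphi_x$, the field equation implies

$$\partial_te+\partial_x(f_1P)=0,\qquad\partial_tP+\partial_x\Pi=-\tfrac12(\partial_xf_1)\,\varphi_x^2-(\partial_xf_2)\,V .$$

On a plateau with $\langle P\rangle=\langle\Pi\rangle=0$, these give $\tau^2\partial_t^2\langle e\rangle=-\langle e\rangle-\nu\langle\varphi_x^2\rangle$ at $x=0$. Hence

$$\kappa_0=1+\nu\,\langle\varphi_x^2\rangle/\langle e\rangle .$$

For small $k$, set $\varphi=k\psi e^{-imt}+\text{c.c.}$, $X=mkx/2$ and $T=mk^2t/4$. Then $i\psi_T+\frac12\psi_{XX}+|\psi|^2\psi=0$.

Published simulations of the noisy plane wave [8,13] find $\langle|\psi_X|^2\rangle=1$ and $\langle|\psi|^4\rangle=2$. The pressure, proportional to $\langle|\psi_X|^2-\frac12|\psi|^4\rangle$, therefore vanishes. Moreover $\langle\varphi_x^2\rangle=m^2k^4/2$, so $\kappa_0\simeq1+\nu k^2/4$, in agreement with Eq. (7).

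## C. Solution of the central equations

### 1. The initial operator

Put $\eta=k\cos\alpha$ with $0<\alpha<\pi/2$. Then $\rho_0|d\eta|=(k/\pi)\cos\alpha\,d\alpha$, and

$$\ln\left|\frac{\eta+\eta'}{\eta-\eta'}\right|=4\sum_{n\ \rm odd}\frac{\cos n\alpha\,\cos n\alpha'}{n}.$$

It follows that $K$ is positive definite and that $K\rho_0=\eta$. Thus $q=0$ initially, so the gas is a soliton condensate in the sense of Ref. [16]. The initial operator $\mathcal T_0$ satisfies

$$\mathcal T_0\chi_n=\frac{\chi_n}{n},\qquad\chi_n=\frac{\cos n\alpha}{\cos\alpha},\qquad n=1,3,5,\dots\tag{S.9}$$

Define the energy-weighted average $\overline g=\int\eta\rho g\,d\eta\big/\!\int\eta\rho\,d\eta$. At $t=0$ its weight is $(4/\pi)\cos^2\alpha\,d\alpha$, for which the $\chi_n$ form an orthonormal basis.

Integrating the standard series for $\frac{d}{d\eta}(\eta-s\cos s)=\eta\arcsin\eta/\sqrt{1-\eta^2}$ gives

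$$\kappa=1+\nu\sum_{j\ge1}\frac{c_j\,\eta^{2j}}{2j+1},\qquad c_j=\frac{(2j-2)!!}{(2j-1)!!}.\tag{S.10}$$

Using $\cos^{2j+1}\alpha=4^{-j}\sum_{l=0}^j\binom{2j+1}{j-l}\cos(2l+1)\alpha$, we find at $t=0$

$$\overline{(\kappa-1)\chi_{2l+1}}=\frac\nu2\sum_{j\ge\max(l,1)}\frac{(j-1)!\,j!}{(j-l)!\,(j+l+1)!}\,k^{2j}.\tag{S.11}$$

The case $l=0$ gives

$$\overline\kappa\,\big|_{t=0}=1+\frac\nu2\sum_{j\ge1}\frac{k^{2j}}{j(j+1)}=1+\frac\nu2\left[1+\frac{1-k^2}{k^2}\ln(1-k^2)\right]=\kappa_0.\tag{S.12}$$

We also need a lower bound on the initial acceleration $a_0=\mathcal T_0^{-1}\kappa$. For an odd polynomial $R$, the function $\eta\,\mathcal T_0^{-1}(R/\eta)$ is the polynomial part, at large $\eta$, of $\sqrt{\eta^2-k^2}\,dR/d\eta$. This holds for Chebyshev polynomials in $\eta/k$ by Eq. (S.9), and extends by linearity.

Write $\sqrt{1-y}=1-\sum_{i\ge1}d_iy^i$, where $d_i=(2i-3)!!/(2i)!!>0$ and $\sum_id_i=1$. Then

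$$a_0=1+\nu\sum_{j\ge1}c_j\Big[\eta^{2j}-\sum_{i=1}^jd_i\,k^{2i}\eta^{2j-2i}\Big],$$

which converges absolutely for $k<1$. The $c_j$ decrease, so for $l\ge1$ the coefficient $\nu(c_l-\sum_id_ik^{2i}c_{l+i})$ of $\eta^{2l}$ is non-negative. Therefore

$$a_0(\eta)\ge a_0(0)=1-\nu\sum_{j\ge1}\frac{k^{2j}}{2j(2j-1)}=\kappa_-\ge1-\nu\ln2.\tag{S.13}$$

### 2. A maximum principle

The next lemma uses logarithmic potential theory, which was applied to the positivity of soliton densities in Ref. [17].

**Lemma S.2.** *Suppose that $q>0$ on $[0,k]$, and let $w,w_0$ be continuous.*

*(i) If $\mathcal Tw\ge0$, then $qw\le\mathcal Tw$.*

*(ii) If $\mathcal Tw=\mathcal T_0w_0$ and $w_0\ge0$, then $w\ge0$.*

*Proof.* For a signed density $\mu$ with $|\mu|\le\text{const}\cdot\rho_0$, define

$$\Phi(z)=\int_0^k\ln\left|\frac{z+\eta}{z-\eta}\right|\mu(\eta)\,d\eta,\qquad\operatorname{Re}z\ge0 .$$

This function is continuous, vanishes on the imaginary axis and at infinity, and obeys $-\nabla^2\Phi=2\pi\mu$. Suppose that $\mu\ge0$ at every point of $(0,k)$ where $\Phi<0$. Then $\Phi$ is superharmonic on the open set $\{\Phi<0\}$ and vanishes on its boundary. By the minimum principle this set is empty, so $\Phi\ge0$.

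For (i), take $\mu=\rho w$, so that $\Phi=\eta(\mathcal Tw-qw)$ on $(0,k)$. Where $\Phi<0$ we have $w>0$, and hence $\mu>0$.

For (ii), take $\mu=\rho_0w_0-\rho w$, so that $\Phi=\eta qw$ on $(0,k)$. Where $\Phi<0$ we have $w<0$, and again $\mu>0$.

In both cases $\Phi\ge0$, which is the claim. The endpoints follow by continuity. ∎

### 3. Proof of Theorem S.1

*An exact equation for $\Lambda$.* The operator $\mathcal T$ is symmetric with respect to the weight $\eta\rho$, and $\mathcal T1=1$. Hence $\overline u=\overline h$ and $\overline a=\overline\kappa$. Equation (S.8) then gives

$$\Gamma\equiv\dot\Lambda/\Lambda=\overline h,\qquad\frac d{dt}\int\eta\rho h\,d\eta=\int\eta\rho\,(a-2uh)\,d\eta .$$

Combining these relations, we obtain

$$\frac{\ddot\Lambda}{\Lambda}=\dot\Gamma+\Gamma^2=\overline\kappa-2D,\qquad D=\overline{(u-\Gamma)(h-\Gamma)}=\overline{(u-\Gamma)\,\mathcal T(u-\Gamma)} .\tag{S.14}$$

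At $t=0$ we have $h=0$, so $\Gamma=D=0$. Together with Eq. (S.12), this proves (b).

*Lower bound.* Equations (S.7) and (S.8) imply $\dot q=h-uq$ with $q(0)=0$. Thus $q(t)>0$ whenever $h$ has been positive on $(0,t)$. This is true for small $t$, since $\dot h(0)=a_0\ge\kappa_->0$.

Consider any interval $(0,t)$ on which $h>0$. We have $\mathcal T(a-\kappa_-)=\mathcal T_0(a_0-\kappa_-)$, so Lemma S.2(ii) gives $a\ge\kappa_-$.

Let $h_{\min}(t)=\min_\eta h$. Lemma S.2(i), applied to $w=u-h_{\min}$, gives $q(u-h_{\min})\le h-h_{\min}$. Hence $u\le h_{\min}$ at any minimiser of $h$. The function $h_{\min}$ is locally Lipschitz, and for almost every $t$ its derivative equals $\dot h$ at a minimiser. Therefore

$$\dot h_{\min}\ge\kappa_--h_{\min}^2,\qquad\text{so}\qquad h_{\min}\ge\sqrt{\kappa_-}\tanh\big(\sqrt{\kappa_-}\,t\big).$$

In particular $h$ cannot return to zero, and the estimate holds on all of $(0,t_1)$. Integrating $\Gamma\ge h_{\min}$ gives the lower bound in Eq. (6).

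*Upper bound.* Since $q\ge0$ and $K$ is positive definite, $D\ge0$. By Eq. (S.10), $\kappa$ is non-decreasing in $\eta$, so $\overline\kappa\le\kappa_+$. Equation (S.14) gives $\dot\Gamma\le\kappa_+-\Gamma^2$. Hence $\Gamma\le\sqrt{\kappa_+}\tanh(\sqrt{\kappa_+}\,t)$, and integration completes the proof. ∎

### 4. The drift curve and its leading correction

Write

$$\kappa=\kappa_0\Big(1+\sum_{n=3,5,\dots}\epsilon_n\chi_n\Big),$$

where $\kappa_0\epsilon_{2l+1}$ is given by Eq. (S.11). We solve Eq. (S.8) order by order in the $\epsilon_n$ at fixed time, and make no claim about convergence of the series. Measuring time in units of $\tau_{\rm nl}$, and rescaling $h,u,a$ accordingly, removes the factor $\kappa_0$.

*Zeroth order.* Let $\lambda=\cosh t$. Then $\rho=\rho_0/\lambda$ and $h=u=\dot\lambda/\lambda$. Since $\mathcal T-1$ is linear in $\rho$,

$$\mathcal T\chi_n=\frac{\lambda-b_n}{\lambda}\,\chi_n,\qquad b_n=1-\frac1n .$$

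*First order.* Put $\delta h=\sum\epsilon_nh_n\chi_n$ and $\delta u=\sum\epsilon_nu_n\chi_n$. The variation of $\mathcal T$ drops out, because it acts on constants. We obtain

$$u_n=\frac{\lambda h_n}{\lambda-b_n},\qquad\dot h_n+\frac{\dot\lambda}{\lambda}(h_n+u_n)=\frac{\lambda}{\lambda-b_n}.$$

Equivalently, $\frac d{dt}[\lambda(\lambda-b_n)h_n]=\lambda^2$. With $G=\frac12(t+\sinh t\cosh t)$, the solution is

$$h_n=\frac{G}{\lambda(\lambda-b_n)},\qquad u_n=\frac{G}{(\lambda-b_n)^2}.$$

The density changes by $\delta\rho/\rho=-\sum\epsilon_nL_n\chi_n$, where $L_n=\int_0^tu_n\,dt'$.

*Second order.* Substituting these results into the exact equation (S.14) gives

$$\frac{\ddot\Lambda}{\Lambda}=1-W+O(\epsilon^3),\qquad W=\sum_n\epsilon_n^2\,(L_n+2u_nh_n).$$

There is no term linear in $\epsilon$. Solving for $\Lambda$ yields

$$\boxed{\;\Lambda=\cosh t\,\big[1-\Delta+O(\epsilon^3)\big],\qquad\Delta=\int_0^t\frac{dt'}{\cosh^2t'}\int_0^{t'}W(t'')\cosh^2t''\,dt'' .\;}\tag{S.15}$$

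This is Eq. (7) together with its leading correction.

*Size of the correction.* From $G\le\lambda\dot\lambda$ we obtain

$$L_n\le\ln(n\lambda)+n-1,\qquad u_nh_n\le\frac{\lambda}{\lambda-b_n}\,\frac{\lambda^2-1}{(\lambda-b_n)^2}\le\frac{n}{1-b_n^2}=\frac{n^3}{2n-1}.$$

Since $\int_0^tG\lambda^{-2}dt'=\frac12t\tanh t$, it follows that

$$0\le\Delta\le\frac{t\tanh t}{2}\sum_n\epsilon_n^2\left[\ln(n\cosh t)+n-1+\frac{2n^3}{2n-1}\right].\tag{S.16}$$

For $\nu=1$ and $|\varphi_0|=1.3$ we have $k^2=0.366$, $\kappa_0=1.105$, $\epsilon_3=0.034$ and $\epsilon_5=0.0015$. The sum in Eq. (S.16) stays below $0.02$ up to the physical time $\pi\tau$. Because $t\tanh t/\cosh t<0.58$, the correction $k^2\Delta/\cosh t$ to $1-C$ is below $0.003$.

## D. Small amplitudes without hydrodynamics

We return to the original time units. Write $\varphi=Ae^{-imt}+\text{c.c.}$, with $|A|^2=O(1/m\tau)$, $x=O(\sqrt{\tau/m})$ and $t=O(\tau)$. To leading order at large $m\tau$, the resonant terms of the field equation give

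$$iA_t=-\frac{A_{xx}}{2m}-\frac{mx^2}{2\tau^2}A-\frac m4|A|^2A.\tag{S.17}$$

Dispersion, curvature and non-linearity all enter at the same order. The period-averaged coherence is $1-C=\langle|A|^2\rangle$.

**Theorem S.3.** *Let $A(x,0)$ be a smooth random field with a translation-invariant distribution and finite mean intensity. Assume that it is periodic, with an arbitrarily large period. Then Eq. (S.17) has a global solution for which*

$$\langle|A(x,t)|^2\rangle=\frac{\langle|A(x,0)|^2\rangle}{\cosh(t/\tau)} .$$

*Proof.* Apply the lens transformation [14],

$$A=\lambda^{-1/2}e^{im\dot\lambda x^2/2\lambda}B(y,\sigma),\qquad\lambda=\cosh\frac t\tau,\quad y=\frac x\lambda,\quad\sigma=\tau\tanh\frac t\tau .$$

Because $\ddot\lambda=\lambda/\tau^2$, the potential cancels, leaving

$$iB_\sigma=-\frac{B_{yy}}{2m}-\frac{m\lambda}{4}|B|^2B,\qquad B(y,0)=A(y,0).$$

This periodic cubic equation conserves $\int|B|^2dy$ over a period, and its solutions exist for all finite $t$ by the standard one-dimensional theory. It also commutes with translations, so $\langle|B|^2\rangle$ is independent of $y$. Hence $\langle|B|^2\rangle$ is constant, and $|A|^2=|B|^2/\lambda$ gives the result. ∎

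The theorem covers every stage of the instability, and it includes initial noise with wavenumbers much smaller than $m$. The mean $\langle B\rangle$ is not conserved, so $\langle\varphi\rangle$ has an additional, amplitude-dependent decay.

## E. Connection to the condensate parameters

Let $n_{\rm 1D}(x)$ be the atomic density, $J(x)$ the tunnel coupling and $c_0$ the central sound velocity. Then $f_1\propto n_{\rm 1D}$ and $f_2\propto Jn_{\rm 1D}$, and

$$\frac1{\tau^2}=-\frac{c_0^2}{2}\,\partial_x^2f_2(0),\qquad\nu=\frac{\partial_x^2f_1(0)}{\partial_x^2f_2(0)} .$$

For constant $J$ in a harmonic trap, $\nu=1$ and $\tau=\sqrt2/\omega_\parallel$ [6]. Equation (7) becomes

$$\boxed{\;\frac1{\tau_{\rm nl}}=\frac{\omega_\parallel}{2}\sqrt{3+2\cot^2\frac{\varphi_0}{2}\,\ln\cos\frac{\varphi_0}{2}}\;.}$$

For a uniform density and a tunnel coupling peaked at the centre, $\nu=0$. The locking rate is then $c_0\sqrt{-\partial_x^2J(0)/2J(0)}$ for every initial phase.
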